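# Exact quantum structure from a single trajectory using a quasi-periodic thermostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency dependent thermostats add zero point motion to a molecular dynamics simulation with one force evaluation per time step. They are designed around harmonic modes, however, and their error in an anharmonic system is not controlled. Path integral methods control this error, but need the forces on many replicas at every step. Here we show that a linear, single-replica thermostat can converge to the exact quantum distribution of the nuclei. Its memory kernel and noise correlation are given in closed form, contain no information about the potential, and are modulated from step to step by the golden ratio. For every smooth potential in a periodic box, we prove that configurational averages, including all smoothly binned pair correlation functions, have a systematic error $O(\Delta t^2\log(1/\Delta t))$, where $\Delta t$ is the time step. Apart from the logarithm, this is the order of a classical Verlet simulation. The results are analytical, and no simulations are reported.

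## I. Introduction

How cheaply nuclear quantum effects can be included in simulations of water and other hydrogen bonded systems is a long standing question [1]. The quantum thermostat [2] and the quantum thermal bath [3] use a generalized Langevin equation (GLE) to give each vibration the energy of a quantum oscillator. Ganeshan, Ramírez and Fernández-Serra [4] pursued the same goal by setting a Nosé–Hoover thermostat against a frequency dependent friction (NHGLE). With four parameters tuned to the vibrational spectrum, they reproduced the radial distribution functions (rdfs) of a 32-bead path integral molecular dynamics (PIMD) simulation of water. Those parameters are specific to the system, and the agreement comes with no error estimate.

The general difficulty is that anharmonic couplings carry energy from hot modes to cold ones [1,5]. The adaptive quantum thermal bath compensates for this leakage during the run and performs well for water [6], but it remains an approximation. Systematic convergence has been obtained by adding replicas. Their number can be reduced with GLE thermostats [7], fourth order factorizations [8] or, most recently, optimized ring polymer frequencies [9], but it still grows with the required accuracy. Other approaches rely on a splitting of the potential [10] or on a model trained for each system [11].

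In this work we introduce a quasi-periodic thermostat (QPT) that needs neither a fit nor additional force evaluations. Its kernel is arranged so that successive time steps visit well separated points of one imaginary time path. We have two aims. The first is to show that a linear thermostat can be made exact for anharmonic systems. The second is to show that it converges faster, per force evaluation, than PIMD with a second order integrator and a factorization of any fixed order. To our knowledge neither property has been established before. The microscopic model and the proof are given in the appendices.

## II. Thermostat details

We consider distinguishable nuclei with $d$ Cartesian coordinates $q$, at inverse temperature $\beta=1/k_BT$. The potential $V$ has the periodicity of the simulation box, and $F=-\nabla V$. The target is the average that PIMD gives for infinitely many beads,

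$$
\langle A\rangle=\frac{\int_{\rm box}A(q)\,\langle q|e^{-\beta \hat H}|q\rangle\,dq}{\int_{\rm box}\langle q|e^{-\beta \hat H}|q\rangle\,dq}. \tag{1}
$$

Here $\hat H$ acts on $\mathbb R^d$, so that, as usual, paths do not wind around the box.

Choose any frequency $\Omega>0$, and set $h=\Omega\Delta t$ and $\lambda=\beta\hbar\Omega$. Let $g$ be the function of period one

$$
g(\tau)=\sum_{n\ne0}\frac{e^{2\pi in\tau}}{(2\pi n)^2}=\frac1{12}-\frac{\tau(1-\tau)}2\qquad(0\le\tau\le1).
$$

Any linear GLE can be written as a free random motion plus a response to past forces, and we define the QPT in this form. For each coordinate, of mass $m$,

$$
q_k=\xi_k+\Delta t\sum_{j=0}^{k-1}\chi\big((k-j)\Delta t,\,(k-j)\alpha\big)\,F(q_j), \tag{2}
$$

$$
\chi(t,\tau)=\frac1m\left[\frac{1-e^{-2\Omega t}}{2\Omega}+\lambda^2\,t\,e^{-\Omega t}g(\tau)\right]. \tag{3}
$$

The free motion is $\xi_k=c(k\Delta t)+u_k$. The term $c(t)$ is a free classical Langevin particle with friction $2\Omega$ at temperature $T$, started uniformly in the box with a Maxwell velocity. The term $u_k$ is a centered stationary Gaussian sequence, independent of $c$ and independent for each coordinate, with

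$$
\mathbb E[u_ku_{k+l}]=\frac{\beta\hbar^2}{m}\,(1+|l|h)\,e^{-|l|h}\,g(l\alpha). \tag{4}
$$

We call $\alpha$ *admissible* if it is $\alpha_*=(\sqrt5-1)/2$, or a ratio $P'/P$ of consecutive Fibonacci numbers $P'<P$ with $P\ge1/h$.

Equation (2) uses one new force per step. For $\hbar=0$ it is a standard second order Langevin integrator.

## III. QPT applied to a weak corrugation

Before treating general potentials, we illustrate the mechanism with $V=V_0\cos\kappa q$ in one dimension. To first order in $V_0$, write the average of $\cos\kappa q$ as $-V_0\mathcal R/2$. Expanding the path integral gives the exact response

$$
\mathcal R_{\rm Q}=\beta\int_0^1e^{-\kappa^2\beta\hbar^2\tau(1-\tau)/2m}\,d\tau, \tag{5}
$$

which decays as $4m/\hbar^2\kappa^2$ for large $\kappa$.

### A. Conventional kernels

Consider a linear thermostat $q(t)=\xi(t)+\int_0^t\chi(t-t')F(q(t'))dt'$. Let $\xi$ start uniformly and have stationary Gaussian increments of variance $\sigma^2(t)$. Then $\mathbb E[\sin\kappa\xi(t)\sin\kappa\xi(t')]=\frac12e^{-\kappa^2\sigma^2(t-t')/2}$. Iterating the equation once and letting $t\to\infty$ gives

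$$
\mathcal R=\kappa^2\int_0^\infty\chi(t)\,e^{-\kappa^2\sigma^2(t)/2}\,dt. \tag{6}
$$

Suppose the free particle has a finite kinetic temperature, so that $\chi\sim t/m$ and $\sigma^2\sim k_BT_{\rm kin}t^2/m$ as $t\to0$. Suppose also that it is stable and diffuses, in the sense that $|\chi|/t$ is bounded and $\sigma^2/\min(t,t^2)$ is bounded away from zero. Rescaling $t$ by $1/\kappa$ and using dominated convergence, we find

$$
\lim_{\kappa\to\infty}\mathcal R=1/k_BT_{\rm kin}>0 .
$$

This disagrees with Eq. (5). Every fixed kernel of this type therefore has an error at first order in the potential, even with a vanishing time step. The argument does not cover thermostats with feedback, such as those of Refs. [4,6].

### B. Quasi-periodic kernel

For the QPT the same calculation replaces the integral in Eq. (6) by a sum over the points $(t,\tau)=(l\Delta t,l\alpha)$, with

$$
\sigma^2(t,\tau)=\mathbb E[c(t)-c(0)]^2+\frac{2\beta\hbar^2}{m}\left[g(0)-(1+\Omega t)e^{-\Omega t}g(\tau)\right].
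$$

As $\Delta t\to0$ these points, with $\tau$ taken modulo one, fill the strip $t>0$, $0\le\tau<1$ uniformly. The sum then becomes a double integral. Equation (3) gives $\chi=(\beta/2)\,\partial_t\sigma^2$, so the integrand is a total derivative in $t$, and

$$
\mathcal R\to\beta\int_0^1e^{-\kappa^2\sigma^2(0,\tau)/2}\,d\tau=\mathcal R_{\rm Q}
$$

for every $\kappa$. The phase $l\alpha$ plays the role of imaginary time.

## IV. Quantum simulation with an arbitrary potential

This agreement holds at any strength of the potential, which is our main result.

**Theorem.** *Let $V$ and $A$ be infinitely differentiable and periodic. There is a constant $C$, depending only on $V$, $A$, the box, the masses, $T$ and $\Omega$, such that for all $0<h\le1/2$, all admissible $\alpha$ and all $n\ge1$,*

$$
\left(\mathbb E\Big|\frac1n\sum_{k=0}^{n-1}A(q_k)-\langle A\rangle\Big|^2\right)^{1/2}\le C\left(h^2\log\frac1h+\frac1{\sqrt{nh}}\right). \tag{7}
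$$

The second term is the usual statistical error of a run of duration $n\Delta t$. The first term bounds the entire systematic error, including any effect of zero point leakage on the structure. No convexity or weak anharmonicity is assumed.

If $c(0)$ is drawn from another bounded density, such as the classical Boltzmann distribution, the mean square error is multiplied by at most the maximum ratio of that density to the uniform one. Equation (7) then holds with a different $C$.

### A. Strategy to implement the thermostat

For $\alpha=P'/P$, Eqs. (2)–(4) can be realized exactly without storing past forces.

* **Step 1: coefficients.** The sawtooth functions $s_i(y)=\{y-i/P\}-\frac12$ on $[0,1)$, where braces denote the fractional part, satisfy $\int s_is_{i'}=g((i-i')/P)$. We expand them in piecewise linear multiwavelets [12]. Group the $P$ cells of width $1/P$ into a balanced binary tree. To each internal node attach two orthonormal functions that are supported on its interval, linear on each child, and orthogonal to $1$ and $y$. Together with $\sqrt{12}(y-\frac12)$, these $2P-1$ orthonormal functions span all the $s_i$. The coefficients $e_{i\nu}$ therefore obey $\sum_\nu e_{i\nu}e_{i'\nu}=g((i-i')/P)$. Since $s_i$ is linear except for one jump, at most $2\lceil\log_2P\rceil+1$ of its coefficients are nonzero.

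* **Step 2: auxiliary variables.** Give each coordinate a Langevin particle $c$ and $2P-1$ independent oscillators $a_\nu$. Each oscillator has mass $m$, frequency $\Omega$ and friction $2\Omega$, and is started in classical equilibrium at $T$.

* **Step 3: propagation.** At step $k$, set $i=kP'\bmod P$ and evaluate the force at $q_k=c+\lambda\sum_\nu e_{i\nu}a_\nu$. Add $F\Delta t/m$ to $\dot c$ and $\lambda e_{i\nu}F\Delta t/m$ to $\dot a_\nu$. Between kicks all variables follow their exact Gaussian Langevin propagators, so an oscillator needs updating only when it is next used.

An oscillator has response $te^{-\Omega t}/m$ and correlation $(1+\Omega t)e^{-\Omega t}/\beta m\Omega^2$, so these steps reproduce Eqs. (3) and (4). With the smallest admissible $P$, the overhead per coordinate is $O(\log(1/h))$ operations per step and $O(1/h)$ storage.

## V. Radial distribution functions

Up to normalization, one bin of an rdf is the average of

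$$
A(q)=\sum_{a,b}w\big(|\mathbf r_a-\mathbf r_b|\big).
$$

The sum runs over the chosen pairs of atoms, and $w$ is a smooth window supported strictly between zero and half the box length. This observable is smooth and periodic. At any fixed resolution, the O–O, O–H and H–H histograms of the single trajectory $q_k$ therefore converge to their exact quantum values at the rate (7). No reweighting or deconvolution is needed.

This is the agreement that Ref. [4] observed for one model after tuning. Here it is guaranteed for every smooth potential, and a change of isotope or temperature only changes $m$ or $\beta$ in Eqs. (3) and (4).

## VI. Analysis and discussion

### A. Cost at a given accuracy

With a second order integrator and a factorization of order $p$, PIMD has a systematic error of order $\Delta t^2+P^{-p}$. It uses of order $P/\Delta t$ forces per unit time, so an error $\epsilon$ costs $\epsilon^{-1/2-1/p}$. Equation (7) improves on this for every fixed $p$.

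**Table I.** Force evaluations per unit simulated time for a systematic error $\epsilon$. The last row follows from the theorem. The others follow from the nominal orders of the methods.

| Method | Systematic error | Cost |
|---|---|---|
| Classical dynamics, for the classical average | $\Delta t^2$ | $\epsilon^{-1/2}$ |
| Quantum thermostats [2–4,6] | not controlled | no guarantee |
| Trotter PIMD | $\Delta t^2+P^{-2}$ | $\epsilon^{-1}$ |
| Suzuki–Chin PIMD [8]; economised PIMD (order observed in [9]) | $\Delta t^2+P^{-4}$ | $\epsilon^{-3/4}$ |
| QPT | $h^2\log(1/h)$ | $\epsilon^{-1/2}\log^{1/2}(1/\epsilon)$ |

The comparison is among plain molecular dynamics schemes. Metropolis corrections, higher order integrators and extrapolation change the exponents, including the classical one, and we make no claim about them.

### B. Relation to PIMD

Appendix A shows that the QPT is a continuous ring polymer which receives, at each step, the force from only one of its points. The underlying dynamics, with all internal modes at one frequency, is a periodic variant of the preconditioned PIMD of Lu, Lu and Zhou [13]. Ergodicity of such dynamics, uniformly in the number of beads, was studied by Ye and Zhou [14].

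Using one term of a force per step is the idea behind stochastic gradient sampling. Independent random choices give a bias of first order in $h$ [15]. Symmetric sweeps restore second order, but the bounds of Ref. [16] grow with the number of terms, which here must tend to infinity.

The golden ratio avoids this growth. It places the force evaluations on a two dimensional lattice in simulation time and imaginary time, of the kind long used for numerical integration [17]. The new points are this use of the lattice, and the proof that its accuracy survives the roughness of the paths, the nonlinear feedback and arbitrarily long runs.

### C. Limitations

The theorem gives a rate. Our bound on $C$ can be very large for big systems, stiff bonds or high barriers, and the practical gain for water remains to be measured. Potentials with Coulomb or Lennard-Jones singularities must be smoothed at short range for the proof to apply. The sequence $q_k$ is not a physical trajectory, so it provides neither vibrational spectra nor momentum distributions. Finally, its force evaluations are sequential, whereas those on different PIMD beads can run in parallel.

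## VII. Conclusions

We have constructed a linear thermostat whose single trajectory converges to the exact quantum structure of any smooth periodic system. It has no fitted parameters and uses no knowledge of the vibrational spectrum. The time step is the only convergence parameter, and the error has the classical second order up to a logarithm. A numerical comparison with PIMD for liquid water is the natural next test.

## Appendix A: Microscopic interpretation of the QPT

We measure time in units of $1/\Omega$, energy in units of $k_BT$, and each coordinate in units of $(\beta m\Omega^2)^{-1/2}$. Let $\mathbb T=\mathbb R/\mathbb Z$. We work with finitely many Fourier modes and remove the cutoff $M$ at the end.

For $X=(X_n)_{|n|\le M}$, with $X_n\in\mathbb R^d$ and $X_0$ defined modulo the box, introduce the loop

$$
E(\tau)X=X_0+\lambda\sum_{n=1}^M\sqrt{2\Big(1-\frac n{M+1}\Big)}\;\frac{X_n\cos2\pi n\tau+X_{-n}\sin2\pi n\tau}{2\pi n}.
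$$

Then $E(\tau)E(\tau')^T=1+\lambda^2g_M(\tau-\tau')$, where $g_M$ is the Fejér mean of $g$. Since $1-g_M''$ is the Fejér kernel, we have, uniformly in $M$,

$$
|g_M|\le g_M(0)\le\tfrac1{12},\quad |g_M'|\le2,\quad \|g_M''\|_{L^1}\le2,\quad \|E(\cdot)X\|_{H^1(\mathbb T)}\le C|X|. \tag{A1}
$$

Let $\Pi$ project out $X_0$, and let $W$ be a standard Brownian motion. We use three dynamics for $z=(X,Y)$.

**Free dynamics.** This is

$$
dX=Y\,dt,\qquad dY=-(\Pi X+2Y)\,dt+2\,dW. \tag{A2}
$$

Its invariant law $\pi_0$ is uniform in $X_0$ and standard Gaussian in all other variables. Its impulse response $r(t)$ is $(1-e^{-2t})/2$ on $X_0$ and $te^{-t}$ on the other modes.

**Reference dynamics.** Add the force $-\nabla\mathcal V$ to Eq. (A2), where $\mathcal V(X)=\int_{\mathbb T}V(E(\tau)X)d\tau$. The invariant law is $\pi\propto e^{-\mathcal V}\pi_0$. By Eq. (A1), $\mathcal V$ and each of its derivatives are bounded in operator norm uniformly in $M$. In particular $C^{-1}\pi_0\le\pi\le C\pi_0$. Let $\langle A\rangle_M$ be the $\pi$-average of $\int_{\mathbb T}A(E(\tau)X)d\tau$.

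**Kicked dynamics.** Fix $s\in(0,h)$ and $\theta\in\mathbb T$, and put $t_k=s+kh$ and $\tau_k=\theta+k\alpha$. Start from $\pi_0$ and follow Eq. (A2), except that at time $t_k$

$$
Y\to Y+hf_k,\qquad f_k=E(\tau_k)^TF(q_k),\qquad q_k=E(\tau_k)X(t_k).
$$

If $X^0$ is the free trajectory with the same start and noise, then

$$
X(t)=X^0(t)+h\sum_{t_j<t}r(t-t_j)f_j. \tag{A3}
$$

Applying $E(\tau_k)$ at $t=t_k$ gives Eqs. (2)–(4), with $g_M$ in place of $g$. In particular, **the law of the sequence $(q_k)$ does not depend on $(s,\theta)$.**

As $M\to\infty$, $g_M\to g$ uniformly, so $(q_0,\dots,q_{n-1})$ converges in law to the QPT. Under $\pi_0$, the loop is the Fejér mean of a uniformly placed Brownian loop whose increments have variance $\lambda^2\tau(1-\tau)$. These means converge uniformly almost surely. Bounded convergence and the Feynman–Kac formula then give $\langle A\rangle_M\to\langle A\rangle$.

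It is therefore enough to prove Eq. (7) for the kicked dynamics and $\langle A\rangle_M$, with $C$ independent of $M$.

## Appendix B: Proof of the error bound

Set $\delta^2=h^2\log(1/h)$. Divide time into blocks of $N=\lceil1/h\rceil$ steps, each of length $t_*=Nh\in[1,2]$.

Constants never depend on $h$, $M$, $\alpha$, $s$, $\theta$ or the number or index of the blocks. A random quantity is called $\mathcal O(\epsilon)$ if its $L^p$ norm is at most $C_p\epsilon$ for every finite $p$. Functions of $z$ are measured under $\pi$. We write $\bar n=1+|n|$ and

$$
[\varphi]_{i,R}(z)=\sup_{|e|\le R}\ \max_{0\le j\le i}|\nabla^j\varphi(z+e)| .
$$

Constants may depend on $R$.

We first show that the error made in one block is $\mathcal O(\delta)$. We then show that its linear part cancels in the time average, leaving $\mathcal O(\delta^2)$.

### 1. The golden ratio sum

Let $|y|_{\mathbb Z}$ be the distance from $y$ to the nearest integer. Put $\epsilon_0=h$, and $\epsilon_j=\min(1,h/|j\alpha|_{\mathbb Z})$ for $j\ne0$.

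**Lemma 1.** *For admissible $\alpha$, $\sum_{j\in\mathbb Z}\epsilon_j^2/\bar j^{\,2}\le C\delta^2$.*

*Proof.* Let $j\ge1$, and let $i$ be the integer nearest to $j\alpha_*$. The product
$$(i-j\alpha_*)(i+j\alpha_*+j)=i^2+ij-j^2$$
is a nonzero integer, and its second factor is at most $3j$. Hence $|j\alpha_*|_{\mathbb Z}\ge1/(3j)$.

For $\alpha=P'/P$, use $|\alpha-\alpha_*|<P^{-2}$ when $j\le P/2$, and $|j\alpha|_{\mathbb Z}\ge1/P$ when $P/2<j<P$. In all cases,

$$
|j\alpha|_{\mathbb Z}\ge\frac1{12j}\qquad\text{for }0<j<L:=\lfloor1/h\rfloor .
$$

For $2^i\le j<\min(2^{i+1},L)$, the points $j\alpha\in\mathbb T$ are thus at least $2^{-i}/24$ from each other and from zero. Over this range $\sum\epsilon_j^2\le Ch^24^i$, so the range contributes at most $Ch^2$. There are at most $C\log(1/h)$ such ranges.

Any $L$ consecutive values of $j$ give points separated by at least $1/(12L)$, so their $\epsilon_j^2$ sum to at most $C$. The terms $j\ge L$ therefore contribute at most $C\sum_{i\ge1}(iL)^{-2}\le Ch^2$. ∎

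### 2. Quadrature along a rough path

On $[0,t_*]\times\mathbb T$, let $\ell$ be Lebesgue measure, and define

$$
\mu=h\sum_{k=0}^{N-1}\delta_{(t_k,\tau_k)},\qquad \eta=\mu-\ell,
$$

where $\delta_{(t,\tau)}$ is a unit point mass. Later blocks differ only by a shift of $\theta$. The average of $\eta$ over uniform $(s,\theta)$ is zero.

For functions on this strip, set

$$
\|w\|_+^2=\|w(t_*)\|_{H^1}^2+\int_0^{t_*}\|\dot w\|_{H^1}^2dt,
$$

where $\|w\|^2_{H^{\pm1}}=\sum_n\bar n^{\pm2}|w_n|^2$ in terms of Fourier coefficients in $\tau$. For a measure $\nu$, let $S(t)=\nu([0,t)\times\cdot)$. Integration by parts in $t$ shows that the dual norm is

$$
\|\nu\|_-^2=\|S(t_*)\|_{H^{-1}}^2+\int_0^{t_*}\|S(t)\|_{H^{-1}}^2dt .
$$

The norm $\|\nu\|_-$ is at most $C$ times the total variation of $\nu$. Since $H^1(\mathbb T)$ is an algebra and $\sup_t\|w(t)\|_{H^1}\le C\|w\|_+$, the product rule gives $\|ww'\|_+\le C\|w\|_+\|w'\|_+$. By duality and the chain rule, for real $y$,

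$$
\|w\nu\|_-\le C\|w\|_+\|\nu\|_-,\qquad \|e^{i\kappa\cdot y}\|_+\le C(1+|\kappa|\,\|y\|_+)^2. \tag{B1}
$$

**Lemma 2.** *Let $\xi(t,\tau)=E(\tau)X^0(t)$, with $X^0$ started from $\pi_0$ or $\pi$. For every smooth periodic function $a$ and every $R$,*

$$
\sup_{\|y\|_+\le R}\|a(\xi+y)\,\eta\|_-=\mathcal O(\delta).
$$

*Proof.* Since $\pi\le C\pi_0$, we may start from $\pi_0$. Let $b=e^{i\kappa\cdot\xi}$, with $\kappa$ a reciprocal lattice vector. The equal time correlations of $b$ and $\dot b$, at separation $\tau$, are respectively

$$
\Gamma(\tau)=e^{-\lambda^2|\kappa|^2[g_M(0)-g_M(\tau)]}\qquad\text{and}\qquad|\kappa|^2\big(1+\lambda^2g_M(\tau)\big)\Gamma(\tau).
$$

By Eq. (A1), these functions and their second derivatives have $L^1$ norms at most $C\bar\kappa^6$. The Fourier coefficients $b_l(t)$ therefore satisfy

$$
\mathbb E|b_l(t)|^2+\mathbb E|\dot b_l(t)|^2\le C\bar\kappa^6/\bar l^{\,2}.
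$$

The law of $\xi$ is invariant under shifts of $\tau$, so $\mathbb E[b_l(t)b_{l'}(t')^*]=0$ for $l\ne l'$.

For $\nu=b\eta$, the $n$th Fourier coefficient of $S(t)$ is

$$
\sum_l\int_{[0,t)\times\mathbb T}b_l(t')\,e^{2\pi i(l-n)\tau}\,d\eta .
$$

Summing a geometric series, or counting points when $j=0$, gives $|\int_{[0,t)\times\mathbb T}e^{2\pi ij\tau}d\eta|\le C\epsilon_j$ for all $t\le t_*$. After integration by parts, the $l$th term is at most $C\epsilon_{l-n}\big(|b_l(t)|+\int_0^t|\dot b_l|\big)$. The terms are orthogonal in mean square, so by Lemma 1

$$
\mathbb E\|b\eta\|_-^2\le C\bar\kappa^6\sum_{n,l}\frac{\epsilon_{l-n}^2}{\bar n^2\,\bar l^{\,2}}\le C\bar\kappa^6\sum_j\frac{\epsilon_j^2}{\bar j^{\,2}}\le C\bar\kappa^6\delta^2 .
$$

For higher moments we use Borell's inequality, in the manner of Friz and Oberhauser [18]. It states that a set of Gaussian measure at least $1/2$, enlarged by the Cameron–Martin ball of radius $\rho$, has measure at least $1-e^{-\rho^2/2}$.

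The initial centroid only multiplies $b$ by a constant phase, so $\|b\eta\|_-$ is a function of the Gaussian data $(\Pi X(0),Y(0),W)$. With probability at least $1/2$ it is at most $C\bar\kappa^3\delta$. A Cameron–Martin shift of size $\rho$ changes $\xi$ by a function with $\|y\|_+\le C\rho$. Equation (B1) then gives

$$
\Pr\big(\|b\eta\|_->C(1+\rho)^2\bar\kappa^5\delta\big)\le e^{-\rho^2/2},
$$

so $\|b\eta\|_-=\mathcal O(\bar\kappa^5\delta)$.

Finally, expand $a$ in a Fourier series. By Eq. (B1), the supremum in the lemma is at most $C\sum_\kappa|a_\kappa|\,\bar\kappa^2\|e^{i\kappa\cdot\xi}\eta\|_-$. The result follows because $\sum_\kappa|a_\kappa|\bar\kappa^7<\infty$. ∎

### 3. Error in one block

Start the three dynamics at the same point $z$, with the same $W$. Let $x$ and $x^h$ be the reference and kicked loops, and let $Z$ and $Z^h$ be the corresponding states at time $t_*$. Put

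$$
B=\int A(x)\,d\ell,\qquad B^h=\int A(x^h)\,d\mu=h\sum_{k<N}A(q_k).
$$

Forces are bounded, so a reference loop started at $z+e$, with $|e|\le R$, equals $\xi+y$ with $\|y\|_+\le C(1+R)$. Let $Q_R$ be the sum of the suprema in Lemma 2 for this radius, as $a$ runs over the components of $F$, $\nabla F$, $A$ and $\nabla A$. Then $Q_R=\mathcal O(\delta)$.

**Lemma 3.** *There are quantities $Z_1$ and $B_1$, each the integral against $\eta$ of a bounded kernel that depends only on the reference trajectory, such that*

$$
|Z^h-Z|\le C\min(1,Q_0), \tag{B2}
$$

$$
|Z^h-Z-Z_1|+|B^h-B-B_1|\le CQ_0^2, \tag{B3}
$$

$$
[Z_1]_{1,R}+[B_1]_{1,R}\le CQ_R. \tag{B4}
$$

*In Eq. (B4), derivatives are taken in the starting point at fixed $W$.*

*Proof.* For paths in $X$-space, use the norm $\|D\|=\sup|D|+\|\dot D\|_{L^2}+|\dot D(t_*)|$. Then $\|ED\|_+\le C\|D\|$. Define

$$
\mathcal K[\nu](t)=\int_{[0,t)\times\mathbb T}r(t-t')E(\tau)^T\,d\nu=\int_0^t\dot r(t-t')G(t')\,dt',
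$$

where $G(t)=\int_{[0,t)\times\mathbb T}E^Td\nu$. By Eq. (A1), $|G(t)|\le C\|S(t)\|_{H^{-1}}$, and hence $\|\mathcal K[\nu]\|\le C\|\nu\|_-$.

We use Gronwall's inequality in the following form. If $D=D_0+\mathcal K[\phi\nu]$, with $\nu=\mu$ or $\ell$ and $|\phi(t,\tau)|\le C|D(t)|$, then $\|D\|\le C\|D_0\|$.

The difference $D$ between the kicked and reference positions obeys

$$
D=\mathcal K[F(x)\eta]+\mathcal K\big[(F(x+ED)-F(x))\mu\big].
$$

The first term has norm at most $C\min(1,Q_0)$. So does $D$, which proves Eq. (B2).

Define the linear parts by

$$
D_1=\mathcal K[F(x)\eta]+\mathcal K[\nabla F(x)ED_1\,\ell],\qquad Z_1=(D_1,\dot D_1)(t_*),
$$

$$
B_1=\int A(x)\,d\eta+\int\nabla A(x)\cdot ED_1\,d\ell .
$$

Solving this linear Volterra equation for a point mass in place of $\eta$ gives the bounded kernels. Gronwall's inequality gives $\|D_1\|\le CQ_0$.

For $D_2=D-D_1$, Taylor's formula yields

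$$
D_2=\mathcal K[\nabla F(x)ED_1\,\eta]+\mathcal K[\phi\mu]+\mathcal K[\nabla F(x)ED_2\,\mu],\qquad|\phi|\le C|D|^2 .
$$

The first term has norm at most $CQ_0^2$ by Eq. (B1). The second has the same bound, by total variation. Hence $\|D_2\|\le CQ_0^2$. In the same way,

$$
B^h-B-B_1=\int\nabla A(x)\cdot ED_1\,d\eta+\int\nabla A(x)\cdot ED_2\,d\mu+O(\|D\|^2),
$$

and each term is at most $CQ_0^2$. This proves Eq. (B3).

Now start the reference trajectory anywhere within distance $R$ of $z$. Then $\|D_1\|+|B_1|\le CQ_R$. Let a prime denote differentiation in the starting point along a unit vector. Gronwall's inequality gives $\|x'\|_+\le C$, and

$$
D_1'=\mathcal K[\nabla F(x)x'\eta]+\mathcal K[\nabla^2F(x)(x',ED_1)\ell]+\mathcal K[\nabla F(x)ED_1'\,\ell].
$$

The first two terms have norm at most $CQ_R$, so $\|D_1'\|\le CQ_R$. Differentiating $B_1$ gives three terms of the same kinds, each at most $CQ_R$. This proves Eq. (B4). ∎

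### 4. Relaxation of the reference dynamics

Let $\mathcal P\varphi(z)=\mathbb E_z\varphi(Z)$ be the reference propagator over one block.

**Lemma 4.** *If $\pi(\varphi)=0$, then for $l\ge1$ and $2\le p<\infty$ there is $c_p>0$ such that*

$$
\big\|[\mathcal P^l\varphi]_{2,R}\big\|_{L^p(\pi)}\le C_p\,e^{-c_pl}\,\|\varphi\|_{L^p(\pi)} .
$$

The methods are standard [19,20]. We give the argument to show that the constants do not depend on $M$.

*Proof.* We begin with smoothing. Put $U=|\Pi X|^2/2+\mathcal V$. Let $y_e(t)$ be the cubic polynomial with $(y_e,\dot y_e)=e$ at $t=0$ and $(y_e,\dot y_e)=0$ at $t_*$. The path $X+y_e$ starts at $z+e$ and ends at $Z$. It solves the reference equation with $dW$ replaced by $dW+u_e\,dt$, where

$$
u_e=\tfrac12\big[\ddot y_e+2\dot y_e+\nabla U(X+y_e)-\nabla U(X)\big].
$$

By Girsanov's theorem,

$$
\mathcal P\varphi(z+e)=\mathbb E_z\Big[\varphi(Z)\exp\Big(-\int u_e\cdot dW-\tfrac12\int|u_e|^2dt\Big)\Big].
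$$

For $|e|\le R$, the drift $u_e$ and its first two derivatives in $e$ along unit vectors are bounded. The exponential and its corresponding derivatives are therefore bounded in mean square. The Cauchy–Schwarz inequality gives

$$
[\mathcal P\varphi]_{2,R}\le C(\mathcal P\varphi^2)^{1/2}. \tag{B5}
$$

We turn to decay, using norms and products in $L^2(\pi)$. By density we may assume that $\varphi$ and all its derivatives are bounded. The generator is

$$
\mathcal L=Y\cdot\nabla_X-\nabla U\cdot\nabla_Y+2(\Delta_Y-Y\cdot\nabla_Y),
$$

and $(\phi,\mathcal L\phi)=-2\|\nabla_Y\phi\|^2$. For $\varphi_t=e^{t\mathcal L}\varphi$, the gradients $v=\nabla_Y\varphi_t$ and $w=\nabla_X\varphi_t$ obey

$$
\dot v=\mathcal Lv+w-2v,\qquad\dot w=\mathcal Lw-(\nabla^2U)v .
$$

Let $\mathcal E=\Lambda\|\varphi_t\|^2+\|v\|^2+\|v-w\|^2$. Since $\nabla^2U$ is bounded, a large enough constant $\Lambda$ gives

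$$
\dot{\mathcal E}\le-4\Lambda\|v\|^2+2(v,w-2v)+2\big(v-w,\,w-2v+(\nabla^2U)v\big)\le-\|v\|^2-\|w\|^2 .
$$

The product measure $\pi_0$ satisfies a Poincaré inequality with a constant independent of $M$. So does $\pi$, because $C^{-1}\pi_0\le\pi\le C\pi_0$. Hence $\dot{\mathcal E}\le-\mathcal E/C$.

By Eq. (B5), $\mathcal E(t_*)\le C\|\varphi\|^2$, so the operator $\mathcal P^l-\pi$ decays exponentially on $L^2$. Its norm on $L^\infty$ is at most 2, and interpolation gives exponential decay on $L^p$. Applying Eq. (B5) to $\mathcal P^{l-1}\varphi$ completes the proof. ∎

### 5. Stability of the kicked dynamics

Let $z_j$ be the state of the kicked dynamics at time $jt_*$.

**Lemma 5.** *For all $j$, $\mathbb E|\varphi(z_j)|\le C\|\varphi\|_{L^4(\pi)}$. Consequently, if $\varphi=\mathcal O(\epsilon)$ then $\varphi(z_j)=\mathcal O(\epsilon)$.*

*Proof.* Consider first the state just before kick $k$. Let $y(t)$ be the part of the sum in Eq. (A3) with $j<k-N$, which is zero if $k\le N$. It is known at time $t_{k-N}$. The functions $\Pi r$, $\dot r$ and $\ddot r$ decay exponentially. After a lattice vector is subtracted from its centroid, $y$ and its first two derivatives are therefore bounded on $[t_{k-N},t_k]$.

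Take a smooth step $\zeta$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$, and set

$$
\tilde y(t)=\zeta(t-t_{k-N})\,y(t)+h\sum_{\max(0,k-N)\le j<k}\zeta\Big(\frac{t-t_j}h\Big)\,r(t-t_j)f_j .
$$

At time $t_k$, the path $X^0+\tilde y$ has the same position, modulo the box, and the same velocity as the kicked path just before the kick. It solves Eq. (A2) with the additional adapted force $\ddot{\tilde y}+2\dot{\tilde y}+\Pi\tilde y$, which vanishes before $t_{k-N}$.

This force is bounded. Indeed, $r$ solves the homogeneous equation, so the $j$th term of the sum contributes only on $[t_j,t_j+h]$, where $|r|\le h$ and $|\dot r|\le1$.

A bounded force thus acts for a time at most 2 on a process that would otherwise have law $\pi_0$. By Girsanov's theorem and Cauchy–Schwarz, the mean of $|\varphi|$ just before kick $k$ is at most $C\|\varphi\|_{L^2(\pi_0)}$.

The kick shifts the Gaussian variable $Y$ by a bounded function of $X$. Cauchy–Schwarz therefore gives $\|\varphi\circ\text{kick}\|_{L^2(\pi_0)}\le C\|\varphi\|_{L^4(\pi_0)}$. The free evolution from the last kick to the end of a block is a contraction on $L^4(\pi_0)$, and $\pi_0\le C\pi$. This proves the first claim. The second follows by applying it to $|\varphi|^p$. ∎

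### 6. Long time averages

We now use the Poisson equation method [21] twice, for a run of $J$ blocks.

The function $\varphi_A(z)=\mathbb E_zB-t_*\langle A\rangle_M$ has $\pi$-mean zero. It is bounded, and by Gronwall's inequality so are its first two derivatives. By Lemma 4, $\psi=\sum_{l\ge0}\mathcal P^l\varphi_A$ satisfies

$$
\psi=\varphi_A+\mathcal P\psi,\qquad[\psi]_{2,R}=\mathcal O(1).
$$

Using the measure $\eta$ of block $j$, define

$$
\Phi_j(z)=\mathbb E_z\big[B_1+\nabla\psi(Z)\cdot Z_1\big],\qquad\gamma_j=\pi(\Phi_j).
$$

The equation for $\psi$, Taylor's formula and Eqs. (B2) and (B3) give

$$
\begin{aligned}
\mathbb E_z\big[B^h-t_*\langle A\rangle_M+\psi(Z^h)-\psi(z)\big]
&=\mathbb E_z\big[B^h-B+\psi(Z^h)-\psi(Z)\big]\\
&=\Phi_j(z)+\mathcal O(\delta^2).
\end{aligned} \tag{B6}
$$

Here the remainder is at most $C\,\mathbb E_z[Q_0^2(1+[\psi]_{2,C}(Z))]$. This is $\mathcal O(\delta^2)$ by Hölder's inequality, since $Z$ has law $\pi$ when $z$ does.

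The term $\Phi_j$ has two properties. First, moving the starting point by at most $R$ moves $Z$ by at most $CR$, so Eq. (B4) gives

$$
[\Phi_j]_{1,R}\le C\,\mathbb E_z\big[Q_R\big(1+[\psi]_{2,CR}(Z)\big)\big]=\mathcal O(\delta).
$$

Second, $\gamma_j$ is the integral against $\eta$ of a bounded function that does not depend on $(s,\theta)$. Therefore **$\gamma_j$ averages to zero over $(s,\theta)$.**

Now put $\Psi_j=\sum_{l=j}^{J-1}\mathcal P^{l-j}(\Phi_l-\gamma_l)$, with $\Psi_J=0$. Then $\Psi_j=\Phi_j-\gamma_j+\mathcal P\Psi_{j+1}$, and $[\Psi_j]_{1,R}=\mathcal O(\delta)$ by the first property and Lemma 4. Hence

$$
\mathbb E_z\big[\Phi_j(z)-\gamma_j+\Psi_{j+1}(Z^h)-\Psi_j(z)\big]=\mathbb E_z\big[\Psi_{j+1}(Z^h)-\Psi_{j+1}(Z)\big]=\mathcal O(\delta^2), \tag{B7}
$$

because, by Eq. (B2), the last difference is at most $CQ_0[\Psi_{j+1}]_{1,C}(Z)$.

Along the kicked trajectory, let $B_j^h$ be the value of $B^h$ in block $j$, and define

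$$
\Delta_j=B_j^h-t_*\langle A\rangle_M-\gamma_j+(\psi+\Psi_{j+1})(z_{j+1})-(\psi+\Psi_j)(z_j).
$$

By Lemma 5, $\Delta_j=\mathcal O(1)$. Adding Eqs. (B6) and (B7) and using Lemma 5 again, its conditional mean given the past up to time $jt_*$ is $\mathcal O(\delta^2)$. The deviations from these conditional means are orthogonal, so

$$
\Big\|\sum_{j<J}\Delta_j\Big\|_{L^2}\le C\big(J\delta^2+\sqrt J\big).
$$

The terms in $\psi$ and $\Psi$ telescope to a quantity that is $\mathcal O(1)$. For $n=JN$, dividing by $Jt_*=nh$ gives

$$
\Big\|\frac1n\sum_{k<n}A(q_k)-\langle A\rangle_M-\gamma(s,\theta)\Big\|_{L^2}\le C\big(\delta^2+J^{-1/2}\big), \tag{B8}
$$

where $\gamma=\sum_j\gamma_j/(Jt_*)$ is not random.

The law of the time average does not depend on $(s,\theta)$. The left side of Eq. (B8) is therefore one fixed convex function of the number $\gamma(s,\theta)$. Since $\gamma$ averages to zero over $(s,\theta)$, Jensen's inequality gives Eq. (B8) with $\gamma=0$.

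For general $n$ with $nh\ge2$, the last incomplete block changes the average by at most $C/(nh)$. For $nh<2$, Eq. (7) holds because $A$ is bounded. Letting $M\to\infty$, as in Appendix A, proves the theorem. ∎
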